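\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{The translation-invariant operators that have compactly supported wavelet expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compactly supported tight wavelet frame resolves the identity into local operators of rank one. We determine all Fourier multipliers on $\R^d$ that can be resolved in this way: their symbols are the polynomials if $d\ge2$, and the rational functions if $d=1$. The systems may be redundant and nonstationary, and no lattices or regularity are assumed. It follows that $H^s(\R^d)$, with its usual inner product, has a tight frame of this kind exactly when $s\in\Z$ for $d=1$, and $s\in\{0,-1,-2,\dots\}$ for $d\ge2$. We also find the best substitute for compact support. For dual pairs of divergence-free dyadic wavelet frames, the optimal decay is Gaussian in the plane and exponential in all higher dimensions.
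\end{abstract}

\section{Introduction}

Compactly supported tight wavelet frames for $L^2(\R^d)$ are available in abundance, thanks to the unitary extension principle (UEP) of Ron and Shen \cite{RS}. Christensen and Goh \cite{CG} carried the principle over to locally compact abelian (LCA) groups, and thereby showed that it needs no dilation, only translations along nested lattices. Translations act unitarily on many spaces besides $L^2$, and in applications the inner product is usually dictated by the problem. One wants frames that are tight for the energy of an elliptic operator, for the space of divergence-free vector fields, or for the reproducing kernel space of a stationary Gaussian field. In this paper we ask when any method at all can produce such frames with compact support.

In each of these problems a Fourier multiplier has to be written as
\begin{equation}\label{intro}
m(D)f=\sum_{i\in I}\la f,\eta_i\ra\,\psi_i ,
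\end{equation}
with $\psi_i$ and $\eta_i$ supported in a common compact set. We keep only two features of a wavelet system: the elements that are larger than any given size have finite density, and the very large elements carry little energy on average. Such an expansion will be called \emph{local}. Our main result is that \emph{a local expansion exists if and only if $m$ is a polynomial $(d\ge2)$ or a rational function $(d=1)$}. For instance, when $d\ge 2$ no local system is a tight frame for the Dirichlet inner product, and no Mat\'ern field has a local expansion with independent coefficients.

We then turn to the question of how close to compact support one can come. For dyadic wavelet systems and singular integrals with real analytic symbols in dimension $d\ge2$, we prove that exponential decay is possible exactly for rational symbols. In the plane these symbols even have expansions with Gaussian decay, and nothing faster is possible. For the orthogonal projection onto the divergence-free fields in dimension $d\ge3$, exponential decay cannot be improved.

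The closest earlier results concern that projection. Battle and Federbush \cite{BF} constructed orthonormal divergence-free wavelets with exponential decay, and Lemari\'e-Rieusset \cite{L92} constructed compactly supported ones whose duals are not divergence-free. For wavelet \emph{bases}, it is known that the primal and dual generators cannot both be divergence-free and compactly supported. This is due to Lemari\'e-Rieusset \cite{L94} in the plane, and to Lakey and Pereyra \cite{LP} for multiwavelets with some regularity in $\R^d$. Divergence-free tight frames without compact support are given in \cite{BUW,Les}. Our theorem shows that redundancy, which is the source of the flexibility in the UEP, does not remove the obstruction, and it identifies the obstruction for every multiplier. On the positive side, Bastin and Laubin \cite{BL} constructed compactly supported orthonormal wavelets in the Sobolev spaces of integer order on the line. The frames of Han and Shen \cite{HS} for the pair $(H^s,H^{-s})$ correspond to $m=1$ in \eqref{intro}.

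Section \ref{s2} fixes the notation and recalls two classical facts. The classification is proved in Section \ref{s3} and applied to Hilbert spaces of Sobolev type in Section \ref{s4}. Section \ref{s5} deals with rapidly decaying generators. Each of the last three sections closes with concrete cases.

A word about the method is in order. The difficulty in \eqref{intro} is that infinitely many coarse elements may meet any given region, so one cannot simply count dimensions locally. We count them per unit volume instead. This shows that the Zak transform of the kernel of $m(D)$ is an exponential polynomial away from a lattice of balls. The complement of these balls is connected when $d\ge2$ and disconnected when $d=1$, which accounts for the two answers. The outcome may be viewed as a multiscale relative of Kronecker's theorem on Hankel operators of finite rank. It is a property of $\R^d$ and not of LCA groups in general: on the $p$-adic numbers, compactly supported wavelets diagonalize the fractional derivatives \cite{Koz}.

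\section{Preliminaries}\label{s2}

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, $D=(2\pi i)^{-1}\nabla$ and $T_hf=f(\cdot-h)$. The bracket $\la\cdot,\cdot\ra$ denotes the inner product of $L^2=L^2(\R^d)$ and its extension to distributions, and $u\otimes v$ is the operator $f\mapsto\la f,v\ra u$. A \emph{symbol} is a measurable function $m$ on $\R^d$ whose modulus is bounded by a polynomial. The multiplier $m(D)$ is the convolution with the inverse Fourier transform $\check m$. For a polynomial $p$, we let $\bar p$ be the polynomial with conjugated coefficients. An \emph{exponential polynomial} is a finite sum of functions $p(x)e^{\zeta\cdot x}$, $\zeta\in\C^d$. Tight frames always have bound 1.

For a compact operator $X$, let $n_\tau(X)$ be the number of singular values exceeding $\tau>0$, and let $\|X\|_1$ be the trace norm. We will use the standard inequalities
\begin{equation}\label{weyl}
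n_\tau(X+Y)\le\rank X+n_\tau(Y),\qquad n_\tau(Y)\le\|Y\|_1/\tau .
\end{equation}
The first lemma is a consequence of the Avram--Parter theorem; see \cite{Til} for the block multilevel version. We include the short argument.

\begin{lemma}\label{toep}
Let $S$ be a bounded measurable function on $\R^d/\Z^d$ with values in the square matrices of a fixed size. Let $M_L=(\hat S(k-l))_{k,l}$, where $k,l$ run through a cube of $L^d$ points in $\Z^d$. Then
\[
\int_{[0,1)^d}n_\tau(S(\theta))\,d\theta\le\liminf_{L\to\infty}L^{-d}\,n_\tau(M_L),\qquad\tau>0 .
\]
\end{lemma}

\begin{proof}
Let $X$ be the multiplication by $S$ and $\Pi$ the projection onto the frequencies in the cube, so that $M_L=\Pi X\Pi$. Since $\hat S$ is square summable, $\|X\Pi-\Pi X\|_{HS}^2=o(L^d)$. Hence, for $j\ge1$,
\[
\tr(M_L^*M_L)^j=\tr\Pi(X^*X)^j\Pi+o(L^d)=L^d\int\tr(S^*S)^j\,d\theta+o(L^d).
\]
The normalized distributions of the singular values therefore converge weakly. The claim follows because $(\tau,\infty)$ is open.
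\end{proof}

Let $B(x_0,\eps)$ denote an open ball. For a distribution $u$ on $\R^d$, put
\[
W(u;x_0,\eps):=\{(u*f)|_{B(x_0,\eps)}:\ f\in C_c^\infty(B(0,\eps))\}.
\]
The second lemma is a local form of a result that goes back to Levi-Civita; cf.\ \cite{AK}.

\begin{lemma}\label{levi}
If $W=W(u;x_0,\eps)$ has finite dimension, then it consists of exponential polynomials, and it contains $q(D)u|_{B(x_0,\eps)}$ for every polynomial $q$. If an element of $W$ is a combination of $\nu$ distinct exponentials with nonzero coefficients, then $\nu\le\dim W$.
\end{lemma}

\begin{proof}
The space $W$ is invariant under differentiation. A basis, written as a column $w$, thus satisfies $\partial_jw=A_jw$ with commuting constant matrices $A_j$, and $w(x)=\exp(\sum_j(x-x_0)_jA_j)\,w(x_0)$. Letting $f$ run through an approximate identity shows that $W$ contains the restriction of $u$, and hence those of its derivatives. Finally, the derivatives of a combination of $\nu$ distinct exponentials span a space of dimension $\nu$.
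\end{proof}

\section{Local expansions of Fourier multipliers}\label{s3}

We begin by collecting the hypotheses of this section. Let $Q_t:=[-t,t]^d$.

\medskip\noindent\textbf{General setup:} Let $m$ be a symbol and $I$ a countable set. For $i\in I$, let $\psi_i$ and $\eta_i$ be distributions supported in a compact set $S_i\subset\R^d$ of diameter $r_i$. We require the following.
\begin{itemize}
\item[(i)] There are constants $C,M$ such that
\begin{equation}\label{bessel}
\sum_{i\in I}\big(|\la f,\psi_i\ra|^2+|\la f,\eta_i\ra|^2\big)\le C\|f\|_{H^M}^2,\qquad f\in C_c^\infty(\R^d).
\end{equation}
\item[(ii)] For $f,g\in C_c^\infty(\R^d)$,
\begin{equation}\label{exp}
\la m(D)f,g\ra=\sum_{i\in I}\la f,\eta_i\ra\la\psi_i,g\ra .
\end{equation}
\item[(iii)] For $f\in C_c^\infty(\R^d)$,
\begin{equation}\label{tail}
\lim_{\rho\to\infty}\ \limsup_{t\to\infty}\ \frac1{(2t)^d}\int_{Q_t}\sum_{r_i>\rho}|\la T_hf,\eta_i\ra|^2\,dh=0 .
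\end{equation}
\end{itemize}
For $0<R<\rho$, define the densities
\[
\delta(R,\rho):=\liminf_{t\to\infty}\frac{\#\{i:\ R<r_i\le\rho,\ S_i\cap Q_t\ne\emptyset\}}{(2t)^d},\qquad
\delta(R):=\sup_{\rho>R}\delta(R,\rho).
\]
We call \eqref{exp} a \emph{local expansion} of $m$ if, in addition, $\delta(R)<\infty$ for all $R>0$.

\medskip
Condition \eqref{tail} plays the role of the local integrability condition of \cite{HLW}. It is trivial if the $r_i$ are bounded, and Example \ref{exwav} shows that it is automatic for wavelet systems. Since $\delta(R,R')+\delta(R',\rho)\le\delta(R,\rho)$, we have
\begin{equation}\label{dzero}
\delta(R)<\infty\quad\Longrightarrow\quad\delta(R')\le\delta(R)-\delta(R,R')\to0\ \text{ as }R'\to\infty .
\end{equation}

For $P>0$, let $V_P:=[0,1/P)^d$ and $\Omega_{P,R}:=\{x:\operatorname{dist}(x,P\Z^d)>R\}$. We will work with the tempered distributions
\[
u_{P,\theta}(x):=\sum_{\omega\in\theta+P^{-1}\Z^d}m(\omega)e^{2\pi i\omega\cdot x},\qquad\theta\in\R^d,
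\]
which make up the Zak transform of $\check m$. They satisfy $u_{P,\theta}(x+\gamma)=e^{2\pi i\theta\cdot\gamma}u_{P,\theta}(x)$ for $\gamma\in P\Z^d$, as well as
\begin{equation}\label{zak}
\check m=\int_{V_P}u_{P,\theta}\,d\theta,\qquad
u_{nP,\theta}=\sum_{j\in\{0,\dots,n-1\}^d}u_{P,\theta+j/(nP)},\quad n\in\mathbb N .
\end{equation}
The following lemma turns the density of the system into a bound on dimensions.

\begin{lemma}\label{key}
Under the general setup, if $B(x_0,2\eps)\subset\Omega_{P,R}$, then
\[
\int_{V_P}\dim W(u_{P,\theta};x_0,\eps)\,d\theta\le\delta(R).
\]
\end{lemma}

\begin{proof}
Take $f_1,\dots,f_n\in C_c^\infty(B(0,\eps))$ and $g_1,\dots,g_n\in C_c^\infty(B(x_0,\eps))$. The matrix function
\[
S(\theta)_{b,a}:=\la u_{P,\theta}*f_a,g_b\ra=\sum_{\omega\in\theta+P^{-1}\Z^d}m(\omega)\hat f_a(\omega)\overline{\hat g_b(\omega)}
\]
is bounded and periodic. It suffices to show that $\int_{V_P}\rank S\le\delta(R)$. Indeed, if the $f_a$ and $g_b$ are taken from dense sequences, then $\rank S(\theta)$ increases with $n$ to the dimension in question.

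Let $\Gamma_L:=P\{-L,\dots,L-1\}^d$, and let $M$ be the matrix with entries
\[
\la m(D)T_\gamma f_a,T_{\gamma'}g_b\ra=\int_{V_P}S(\theta)_{b,a}\,e^{2\pi i(\gamma'-\gamma)\cdot\theta}d\theta,\qquad\gamma,\gamma'\in\Gamma_L .
\]
The entries do not change if $\gamma$ and $\gamma'$ are both shifted by $h\in[0,P)^d$. So for each such $h$, \eqref{exp} gives $M=\sum_i\beta_i\alpha_i^T$, with the column vectors
\[
\alpha_i=(\la T_{\gamma+h}f_a,\eta_i\ra)_{\gamma,a},\qquad\beta_i=(\la\psi_i,T_{\gamma'+h}g_b\ra)_{\gamma',b}.
\]
We split this sum into three parts, given $\rho>R$.

The terms with $r_i\le R$ vanish, because the supports of $T_{\gamma+h}f_a$ and $T_{\gamma'+h}g_b$ are more than $R$ apart. A term with $R<r_i\le\rho$ vanishes unless $S_i$ meets $Q_{PL+\eps}$. Along a suitable sequence $L\to\infty$, the sum of these terms therefore has rank at most $(2PL)^d(\delta(R)+o(1))$, whatever $h$ is.

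For the remaining terms, \eqref{bessel} gives $\sum_i\|\beta_i\|^2\le C_1(2L)^d$, with $C_1$ independent of $h$, $L$ and $\rho$. The average of $\sum_{r_i>\rho}\|\alpha_i\|^2$ over $h\in[0,P)^d$ is
\[
P^{-d}\sum_{a=1}^n\int_{Q_{PL}}\sum_{r_i>\rho}|\la T_yf_a,\eta_i\ra|^2dy\le(2L)^d\,(e(\rho)+o(1)),
\]
where $e(\rho)\to0$ as $\rho\to\infty$, by \eqref{tail}. Choose $h$ so that this average is not exceeded. Then
\[
\Big\|\sum_{r_i>\rho}\beta_i\alpha_i^T\Big\|_1\le\sum_{r_i>\rho}\|\alpha_i\|\,\|\beta_i\|\le(2L)^d\big(C_1e(\rho)+o(1)\big)^{1/2}.
\]
By \eqref{weyl} and Lemma \ref{toep},
\[
P^d\int_{V_P}n_\tau(P^{-d}S(\theta))\,d\theta\le P^d\delta(R)+\tau^{-1}(C_1e(\rho))^{1/2}.
\]
Now let $\rho\to\infty$, and afterwards $\tau\to0$.
\end{proof}

This brings us to the main theorem. Note that it only needs finite density for a single value of $R$.

\begin{thm}\label{main}
Under the general setup, assume that $\delta(R)<\infty$ for some $R>0$.
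\begin{itemize}
\item[{\rm(i)}] If $d\ge2$, then $\check m$ is supported in the ball $\{|x|\le R\}$.
\item[{\rm(ii)}] If $d=1$, there is a polynomial $q\ne0$ such that $q(D)\check m$ is supported in $[-R,R]$. The same $q$ works for every smaller $R$ with $\delta(R)<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $P>2R$, and write $u_\theta=u_{P,\theta}$ and $\Omega=\Omega_{P,R}$. For $n\in\mathbb N$, cover $\Omega_{nP,R}$ by countably many small balls and apply Lemmas \ref{key} and \ref{levi}. By analytic continuation we obtain, for a.e.\ $\theta$ and all $n$:
\begin{equation}\label{comp}
u_{nP,\theta}\text{ is an exponential polynomial on each component of }\Omega_{nP,R}.
\end{equation}
The Taylor coefficients of these exponential polynomials are limits of values of $u_{nP,\theta}$ on test functions. Their values at any point of $\R^d$ are thus measurable in $\theta$.

We first find a polynomial $q\ne0$ such that, for a.e.\ $\theta$, $q(D)u_\theta$ agrees on all of $\Omega$ with a single exponential polynomial $t_\theta$. If $d\ge2$, then $\Omega$ is connected and we take $q=1$. If $d=1$, let $w_{\theta,l}$ be the exponential polynomial that agrees with $u_\theta$ on $(lP+R,(l+1)P-R)$, and put $J_\theta:=w_{\theta,0}-w_{\theta,-1}$. By quasi-periodicity,
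\begin{equation}\label{jump}
w_{\theta,l}-w_{\theta,l-1}=e^{2\pi i\theta lP}\,T_{lP}J_\theta,\qquad l\in\Z .
\end{equation}
By \eqref{comp}, $u_{nP,\theta}$ has no such jump at $lP$ for $0<l<n$. In view of \eqref{zak}, this says that
\[
\sum_{j=0}^{n-1}e^{2\pi ijl/n}J_{\theta+j/(nP)}=0,\qquad l=1,\dots,n-1 .
\]
Hence $J_{\theta+j/(nP)}$ does not depend on $j$. For each $x$, the measurable function $\theta\mapsto J_\theta(x)$ thus has all the periods $1/(nP)$ and is a.e.\ constant. Using rational $x$, we see that $J_\theta$ equals a fixed exponential polynomial $J$ for a.e.\ $\theta$. Choose $q\ne0$ with $q(D)J=0$; by \eqref{jump} it has the desired property. If $R$ is decreased while $P$ is kept, the functions $w_{\theta,l}$ do not change, and neither does $q$.

Next we show that $t_\theta=0$ for a.e.\ $\theta$. The function $e^{-2\pi i\theta\cdot x}t_\theta(x)$ is $P\Z^d$-periodic, and its derivatives span a finite-dimensional space. It is therefore a trigonometric polynomial. So $t_\theta$ is a combination, with nonzero coefficients, of a finite number $\nu(\theta)$ of exponentials with frequencies in $\theta+P^{-1}\Z^d$, and $\nu$ is measurable. Given $R'>R$, take an odd $n$ with $nP>2R'$ and put $x_0=(nP/2,0,\dots,0)$. Some ball $B(x_0,2\eps)$ lies in $\Omega\cap\Omega_{nP,R'}$. On this ball
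\[
q(D)u_{nP,\theta}=\sum_{j\in\{0,\dots,n-1\}^d}t_{\theta+j/(nP)},
\]
and different terms have disjoint sets of frequencies. Lemmas \ref{levi} and \ref{key} yield
\[
\int_{V_P}\nu=\int_{V_{nP}}\sum_j\nu\Big(\theta+\frac j{nP}\Big)d\theta\le\int_{V_{nP}}\dim W(u_{nP,\theta};x_0,\eps)\,d\theta\le\delta(R').
\]
By \eqref{dzero}, $\nu=0$ a.e.

It now follows from \eqref{zak} that $q(D)u_{nP,\theta}$ vanishes on $\Omega$, for all $n$ and a.e.\ $\theta$. Every component of $\Omega_{nP,R}$ meets $\Omega$, so by \eqref{comp} it vanishes on $\Omega_{nP,R}$. Integration over $\theta\in V_{nP}$ shows that $q(D)\check m$ vanishes there too. Every $x$ with $|x|>R$ belongs to $\Omega_{nP,R}$ for large $n$, and the theorem follows.
\end{proof}

For the converse on the line we adapt Alpert's piecewise polynomial bases \cite{Alp}. Wavelets that annihilate exponential polynomials were constructed earlier in \cite{VBU}.

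\begin{lemma}\label{basis}
Let $q\ne0$ be a polynomial in one variable. There are an orthonormal basis $\{e_i\}$ for $L^2(\R)$ and compact intervals $S_i$ such that $\hat e_i$ and $\hat e_i/q$ are Fourier transforms of distributions supported in $S_i$, $\delta(R)=O(1/R)$, and $\{e_i\}$ satisfies \eqref{tail} for all $f\in L^2(\R)$.
\end{lemma}

\begin{proof}
Replacing $q$ by $\xi q$, we may assume that the space $\mathcal N$ of solutions of $\bar q(D)f=0$ contains the constants. Let $n=\dim\mathcal N$. The intervals $2^{-j}([0,1)+k+(-1)^j/3)$, $k\in\Z$, form partitions of $\R$ that are nested in $j\in\Z$. Let $\mathcal V_j$ consist of the $L^2$-functions that agree with an element of $\mathcal N$ on each interval of level $j$. Then $\bigcup\mathcal V_j$ is dense. The intervals that contain $0$ exhaust $\R$ as $j\to-\infty$, so $\bigcap\mathcal V_j=\mathcal N\cap L^2=\{0\}$.

For each interval of level $j$, choose $n$ orthonormal functions in $\mathcal V_{j+1}\ominus\mathcal V_j$ supported in its closure, and let $S_i$ be this closure. Altogether these functions form an orthonormal basis, and $\delta(R)\le2n/R$. Orthogonality to $\mathcal N$ means that $\hat e_i$ vanishes at the zeros of $q$, with multiplicities. The statement about $\hat e_i/q$ thus follows from the Paley--Wiener theorem.

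Finally, $\sum_{r_i>2^{-j}}|\la T_hf,e_i\ra|^2$ is the squared norm of the projection of $T_hf$ onto $\mathcal V_j$. This space has an orthonormal basis formed by the $2^{-j}\Z$-translates of $n$ functions $\phi_l$. The mean over $h$ is therefore $2^j\sum_l\int|\hat f\hat\phi_l|^2\le n2^j\|\hat f\|_\infty^2$. This proves \eqref{tail} when $\hat f$ is bounded, and the general case follows by density.
\end{proof}

\begin{cor}\label{class}
A symbol has a local expansion if and only if it agrees a.e.\ with a polynomial, when $d\ge2$, or with a rational function, when $d=1$.
\end{cor}

\begin{proof}
If there is a local expansion, then Theorem \ref{main} shows that $\check m$, respectively $q(D)\check m$, is supported at the origin. So $m$, respectively $qm$, is a polynomial. Conversely, take $\eta_i=e_i$ and $\psi_i=m(D)e_i$. If $m$ is a polynomial, let $\{e_i\}$ be the Haar basis that starts with the unit cubes. If $d=1$ and $m=p/q$, let $\{e_i\}$ be the basis in Lemma \ref{basis}.
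\end{proof}

We now check that the usual systems fit into the general setup.

\begin{ex}\label{exwav}
Consider first a generalized shift-invariant system on $\R^d$ as in \cite{CG}, with levels $k\ge k_0$ and finitely many compactly supported generators on each level. If the diameters of the supports tend to zero, then the $r_i$ are bounded and $\delta(R)<\infty$ for all $R$. The lattices need not be nested.

Next, let $A$ be a real matrix whose eigenvalues lie outside the closed unit disc, and write $\eta_{j,k}=|\det A|^{j/2}\eta(A^j\cdot-k)$ for $j\in\Z$, $k\in\Z^d$. Assume that $\{\eta_{j,k}\}$ is a Bessel sequence in $L^2$. Let $\hat f$ be bounded and supported in a compact set $E\subset\R^d\setminus\{0\}$. For $j\le0$, a coset of $(A^T)^j\Z^d$ has at most $C|\det A|^{-j}$ points in $E$. Periodization and the Cauchy--Schwarz inequality give, for all $h$,
\[
\sum_k|\la T_hf,\eta_{j,k}\ra|^2\le C\|\hat f\|_\infty^2\int_{(A^T)^{-j}E}|\hat\eta|^2 .
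\]
The sets $(A^T)^{-j}E$ have bounded overlap, so the sum over $j\le-J$ tends to zero as $J\to\infty$, uniformly in $h$. By the Bessel property this extends to all $f\in L^2$.

If finitely many generators are supported in a closed ball $S$, we use the sets $A^{-j}(S+k)$. Then \eqref{tail} holds, and $\delta(R)$ is bounded by a convergent geometric series. A multiplier given by two such wavelet Bessel systems is bounded and satisfies $m(A^T\xi)=m(\xi)$. Hence Corollary \ref{class} implies: \emph{if the mixed frame operator of two finitely generated, compactly supported wavelet Bessel systems commutes with translations, then it is a multiple of the identity.}
\end{ex}

\begin{ex}\label{exdiv}
Let $d\ge2$, and let $\mathbb P$ be the orthogonal projection of $L^2(\R^d)^d$ onto the space $L^2_{\rm div}$ of divergence-free fields. Its symbol is the matrix $\mathrm{Id}-\xi\xi^T/|\xi|^2$. Dual frames $\{\psi_i\},\{\eta_i\}$ for $L^2_{\rm div}$ satisfy $\mathbb P=\sum_i\psi_i\otimes\eta_i$, so their last components give an expansion of
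\begin{equation}\label{leray}
m(\xi)=1-\xi_d^2/|\xi|^2 .
\end{equation}
This symbol is discontinuous at the origin, so $\check m$ is not compactly supported. By Theorem \ref{main}, no compactly supported dual frames for $L^2_{\rm div}$ satisfy \eqref{tail} and $\delta(R)<\infty$, even for one $R$. In particular, there is no compactly supported divergence-free tight wavelet frame, for any expansive dilation and any finite number of generators.

This example also shows that \eqref{tail} cannot be omitted. Orthonormalizing a dense sequence of compactly supported divergence-free fields gives a basis for $L^2_{\rm div}$, and $\delta\equiv0$ if the sets $S_i$ are chosen with $r_i\to\infty$.
\end{ex}

\section{Frames for translation-invariant Hilbert spaces}\label{s4}

Let $w:\R^d\to(0,\infty)$ be measurable, and assume that $|\xi|^{2n}/w(\xi)$ is a symbol for some integer $n\ge0$. Let $H_w$ be the Hilbert space of all $f$ with $\hat f\in L^2(w\,d\xi)$, with the inner product $\la f,g\ra_w=\int\hat f\,\overline{\hat g}\,w$. Its elements are defined through their Fourier transforms, and $f$ is said to be supported in a compact set if $\hat f$ agrees a.e.\ with the transform of a distribution supported there.

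A pair of dual frames $\{\psi_i\},\{\eta_i\}$ for $H_w$ is \emph{local} if $\psi_i,\eta_i$ are supported in compact sets $S_i$ with $\delta(R)<\infty$ for all $R$, and if \eqref{tail} holds with $\la\cdot,\cdot\ra_w$ for all $f\in H_w$. Tight frames and orthonormal bases are covered by taking $\eta_i=\psi_i$.

\begin{thm}\label{hilbert}
For $d=1$, the space $H_w$ has a local pair of dual frames if and only if $w$ is rational, and it then has a local orthonormal basis. For $d\ge2$, a local pair of dual frames can only exist if $1/w$ is a polynomial. If $1/w=\sum_l|p_l|^2$ with finitely many polynomials $p_l$, then there is a local tight frame.
\end{thm}

\begin{proof}
Suppose that a local pair is given. Let $p(\xi)=\xi_1^n$, and define $\widehat{Uf}=p\hat f/w$ for $f\in C_c^\infty(\R^d)$. The map $U$ commutes with translations, $\|Uf\|_w\le C\|f\|_{H^M}$ for some $M$, and
\[
\la f,p(D)\eta_i\ra=\la Uf,\eta_i\ra_w,\qquad\la Uf,Ug\ra_w=\la(p^2/w)(D)f,g\ra ,
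\]
and similarly for $\psi_i$. Hence $\{p(D)\psi_i\},\{p(D)\eta_i\}$ give a local expansion of $\xi_1^{2n}/w$, and Corollary \ref{class} applies. For $d=1$ it follows that $w$ is rational. For $d\ge2$ it follows that $\xi_1^{2n}/w$ is a polynomial, and likewise $\xi_2^{2n}/w$. So $1/w$ is a polynomial.

If $d=1$ and $w$ is rational, then $1/w=|p/q|^2$ for some polynomials $p,q$. Multiplication of the Fourier transform by $p/q$ is a unitary map $L^2\to H_w$ that commutes with translations. It takes the basis in Lemma \ref{basis} to a local orthonormal basis.

If $1/w=\sum_l|p_l|^2$, let $\{e_i\}$ be a compactly supported orthonormal wavelet basis for $L^2$ with a coarsest level. Then $\sum_{l,i}|\la f,p_l(D)e_i\ra_w|^2=\sum_l\int|\hat fw\,p_l|^2=\|f\|_w^2$, so $\{p_l(D)e_i\}$ is a local tight frame.
\end{proof}

We do not decide whether a local tight frame exists when $1/w$ is a polynomial but not a sum of squares. This case does not occur in the examples below.

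\begin{ex}
Take $w=(1+|\xi|^2)^s$ or $w=|\xi|^{2s}$, with $s\in\R$. By Theorem \ref{hilbert}, each of the spaces $H^s(\R^d)$ and $\dot H^s(\R^d)$ has a local tight frame if and only if
\[
d=1\text{ and }s\in\Z,\qquad\text{or}\qquad d\ge2\text{ and }s\in\{0,-1,-2,\dots\}.
\]
The same holds for local pairs of dual frames. In $\dot H^s$, dual wavelet frames with finitely many compactly supported generators are automatically local. Indeed, $|D|^s$ maps them to wavelet Bessel systems in $L^2$, and the estimate in Example \ref{exwav} did not use compact support. The case $s=1$ shows that such wavelets cannot diagonalize the Dirichlet form when $d\ge2$.
\end{ex}

\begin{ex}
Let $X$ be a centered stationary Gaussian field on $\R^d$ with a bounded, positive and integrable spectral density $1/w$. The expansions $X=\sum_iy_i\psi_i$ with independent standard normal variables $y_i$ correspond to the tight frames for the reproducing kernel space \cite{LuPa}, whose complexification is $H_w$. Expansions of wavelet type, without compact support, are constructed in \cite{BCM,MST}. A nonzero polynomial is not integrable, so for $d\ge2$ no such field has a local expansion. For $d=1$ the density has to be rational. For the Mat\'ern density $(1+\xi^2)^{-\nu-1/2}$ this means that $\nu+1/2$ is an integer. Similarly, fractional Brownian motion with Hurst index $H\in(0,1)$ corresponds to $\dot H^{H+1/2}(\R)$. So the L\'evy--Ciesielski expansion has no local analogue for $H\ne1/2$.
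\end{ex}

\section{Wavelet systems with rapid decay}\label{s5}

Throughout this section $d\ge2$, and $\psi_{j,k}=2^{jd/2}\psi(2^j\cdot-k)$. The symbol $m$ is nonconstant, positively homogeneous of degree zero, and real analytic on $\R^d\setminus\{0\}$. A \emph{wavelet expansion} of $m$ is a weakly convergent representation
\begin{equation}\label{wexp}
m(D)=\sum_{n=1}^N\sum_{j\in\Z}\sum_{k\in\Z^d}\psi^n_{j,k}\otimes\eta^n_{j,k},
\end{equation}
in which both systems are Bessel sequences in $L^2$. It has \emph{decay} $(a,\beta)$, where $a,\beta>0$, if all the generators $\psi^n,\eta^n$ are $O(e^{-a|x|^\beta})$.

We first derive a necessary condition. Put $\kappa(\xi,\xi')=\sum_n\hat\psi^n(\xi)\overline{\hat\eta^n(\xi')}$, and for $k,l\in\Z^d$ define
\begin{equation}\label{K}
F_{k,l}(\xi):=\sum_{\substack{j\ge0\\k-l\in2^j\Z^d}}\kappa\Big(\frac{\xi+k}{2^j},\frac{\xi+l}{2^j}\Big),\qquad
K_{k,l}(\xi):=m(\xi+k)\delta_{k,l}-F_{k,l}(\xi).
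\end{equation}
For an orthonormal wavelet basis and $m=1$, the rank of the infinite matrix $K(\xi)$ is the familiar dimension function; see \cite{Aus}.

\begin{lemma}\label{rank}
If \eqref{wexp} holds, then $\int_{[0,1)^d}\rank K(\xi)\,d\xi\le N/(2^d-1)$.
\end{lemma}

\begin{proof}
Two dyadic wavelet Bessel systems that are dual frames for $L^2$ satisfy, a.e.\ and with absolute convergence,
\begin{equation}\label{tq}
\sum_{j\in\Z}\kappa(2^j\xi,2^j\xi)=1,\qquad\sum_{j\ge0}\kappa(2^j\xi,2^j(\xi+k))=0,\quad k\in\Z^d\setminus2\Z^d;
\end{equation}
see \cite{FGWW,Bow}. If we add the pairs $((1-m)(D)h,h)$ to our generators, where $h$ runs through the Haar wavelets, we obtain such dual frames. The Haar wavelets satisfy \eqref{tq} themselves. Hence our $\kappa$ satisfies \eqref{tq} with $m(\xi)$ in place of $1$. This gives
\[
K_{k,l}(\xi)=\sum_{j\ge1}\kappa(2^j(\xi+k),2^j(\xi+l)).
\]
Thus $K(\xi)$ is a sum of operators of rank one on $\ell^2(\Z^d)$, and
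\[
\int_{[0,1)^d}\|K(\xi)\|_1\,d\xi\le\sum_{j\ge1}2^{-jd}\sum_{n=1}^N\|\psi^n\|\,\|\eta^n\|<\infty .
\]
So $N_\tau(\xi):=n_\tau(K(\xi))$ is a $\Z^d$-periodic function that is integrable over the unit cube.

Add to $K(\xi)$ the term $j=0$, which has rank at most $N$. By \eqref{tq}, the entries of the new matrix vanish unless $k-l\in2\Z^d$. It is therefore the direct sum of the matrices $K((\xi+\nu)/2)$, $\nu\in\{0,1\}^d$. By \eqref{weyl},
\[
\sum_{\nu\in\{0,1\}^d}N_\tau((\xi+\nu)/2)\le N+N_\tau(\xi).
\]
Integration gives $(2^d-1)\int N_\tau\le N$, and we let $\tau\to0$.
\end{proof}

For the constructions we need some notation. For $\beta\in\{1,2\}$, let $\G_\beta$ be the space of smooth functions that have bounded derivatives of all orders and are $O(e^{-c|x|^\beta})$ for some $c>0$. By the interpolation inequalities for derivatives on unit balls, $\G_\beta$ is closed under differentiation. Let $\mathcal A_\beta$ be the algebra of bounded operators $X$ on $L^2$ that commute with integer translations and for which $X$ and $X^*$ preserve $\G_\beta$. Let $\J_\beta$ be the linear span of the operators
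\[
\sum_{k\in\Z^d}T_ku\otimes T_kv,\qquad u,v\in\G_\beta .
\]
This space is closed under adjoints, under multiplication by $\mathcal A_\beta$ from either side, and under differentiation from the left. A \emph{parametrix} for $q(D)$ is an operator $X\in\mathcal A_\beta$ such that $q(D)X=\mathrm{Id}-E$ on $\G_\beta$, for some $E\in\J_\beta$.

\begin{lemma}\label{param}
Let $q$ be a homogeneous polynomial of degree $2n\ge2$ that is positive on $\R^d\setminus\{0\}$. Then $q(D)$ has a parametrix with $\beta=1$. If $d=2$, it has one with $\beta=2$.
\end{lemma}

\begin{proof}
Take $u\in C_c^\infty((0,1)^d)$ with $\int u=1$, and let $\Pi=\sum_kT_ku\otimes T_ku$. Poincar\'e's inequality on the unit cubes gives $\|f\|^2\le C(\|\nabla f\|^2+\la\Pi f,f\ra)$. Moreover, $\|\nabla f\|^2\le\eps\|f\|^2+C_\eps\la q(D)f,f\ra$. So the self-adjoint operator $H=q(D)+\Pi$, with domain $H^{2n}(\R^d)$, has a bounded inverse $X$, and
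\[
q(D)X=\mathrm{Id}-\sum_kT_ku\otimes T_kXu .
\]
It remains to see that $Xf\in\G_1$ for $f\in\G_1$. The last identity shows that $Xf$ lies in every Sobolev space, so its derivatives are bounded. For the decay we use the argument of Combes and Thomas \cite{CT}. Since $\Pi$ has finite range, the operators $H(\zeta)=e^{-2\pi i\zeta\cdot x}He^{2\pi i\zeta\cdot x}$ from $H^{2n}(\R^d)$ to $L^2$ depend holomorphically on $\zeta\in\C^d$. They are invertible for small $\zeta$. For small real $\zeta$,
\[
e^{-2\pi i\zeta\cdot x}Xf=H(\zeta)^{-1}(e^{-2\pi i\zeta\cdot x}f),
\]
and the right-hand side is holomorphic near $0$ with values in $L^2$. Cauchy's estimates give $\|x^\alpha Xf\|\le C^{|\alpha|+1}\alpha!$, so $e^{c|x|}Xf\in L^2$ for some $c>0$. Since $\nabla Xf$ is bounded, $Xf$ decays exponentially pointwise.

Now let $d=2$. If $L_jX_j=\mathrm{Id}-E_j$ for $j=1,2$, then $L_1L_2X_2X_1=\mathrm{Id}-E_1-L_1E_2X_1$. It is therefore enough to treat the linear factors $\xi_1+\tau\xi_2$, $\tau\notin\R$, of $q$. After a real linear change of variables, such a factor corresponds to a multiple of $\bar\partial=\partial/\partial\bar x$ on $\C$, and $\Z^2$ becomes a lattice $\Lambda$.

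Put $\alpha=\pi/\operatorname{area}(\C/\Lambda)$. The Weierstrass sigma function, multiplied by a suitable factor $e^{cx^2}$, is an entire function $\sigma$ whose zeros are simple and form $\Lambda$, with
\[
\sigma'(0)=1,\qquad\sigma(x+\lambda)=\pm e^{\alpha\bar\lambda(x+\lambda/2)}\sigma(x),\quad\lambda\in\Lambda .
\]
This follows from Legendre's relation; cf.\ \cite{GL}. The function $h(x)=|\sigma(x)|e^{-\alpha|x|^2/2}$ is $\Lambda$-periodic. By Cauchy's estimates, $v(y):=\sigma(y)e^{-\alpha|y|^2}/y$ belongs to $\G_2$. We claim that, for $y\notin\Lambda$,
\begin{equation}\label{sigma}
Z(x,y):=\frac{\sigma(y)\,e^{\alpha\bar y(x-y)}}{\sigma(x)\,(x-y)}=\frac1{x-y}-\sum_{\lambda\in\Lambda}\frac{v(y-\lambda)}{x-\lambda}.
\end{equation}
This is a form of the Lagrange interpolation formula in the Fock space \cite{SW}. To verify it, note that
\begin{equation}\label{gauss}
Z(x+\lambda,y+\lambda)=Z(x,y),\qquad|Z(x,y)|=\frac{h(y)}{h(x)}\,\frac{e^{-\alpha|x-y|^2/2}}{|x-y|}.
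\end{equation}
The residue of $Z(\cdot,y)$ is $1$ at $y$ and $-v(y)$ at $0$, hence $-v(y-\lambda)$ at $\lambda$. The difference of the two sides of \eqref{sigma} is thus entire in $x$. It tends to zero as $x\to\infty$ outside small discs around $\Lambda$, so it vanishes by the maximum principle.

Fix $\eps>0$ such that the discs $B(\lambda,2\eps)$ are disjoint, and a smooth function $g$ with $g(x)=1/x$ for $|x|\ge\eps$. Let $X$ be the integral operator with kernel $Z_0/\pi$, where
\begin{equation}\label{ker}
Z_0(x,y):=\frac1{x-y}-\sum_{\lambda\in\Lambda}g(x-\lambda)v(y-\lambda).
\end{equation}
Then $\bar\partial X=\mathrm{Id}-\pi^{-1}\sum_\lambda T_\lambda\bar\partial g\otimes T_\lambda\bar v$, and $\bar\partial g\in C_c^\infty(\C)$. If $x$ lies outside the discs $B(\lambda,\eps)$, then $Z_0=Z$. If $x\in B(\lambda,\eps)$ and $|y-\lambda|\ge2\eps$, then
\[
Z_0(x,y)=\Big(Z(x,y)+\frac{v(y-\lambda)}{x-\lambda}\Big)-g(x-\lambda)v(y-\lambda).
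\]
The bracket is holomorphic in $x$, so it is bounded by its maximum on $|x-\lambda|=\eps$. Together with \eqref{gauss}, and with \eqref{ker} for $|x-y|\le3\eps$, this gives
\[
|Z_0(x,y)|\le C|x-y|^{-1}e^{-c|x-y|^2}
\]
for some $c>0$. Hence $X$ is bounded on $L^2$, and $X$ and $X^*$ preserve Gaussian decay. For $f\in\G_2$, formula \eqref{ker} shows that all derivatives of $Xf$ and $X^*f$ are bounded. So $X$ is a parametrix.
\end{proof}

The wavelets are obtained by comparing a parametrix with its dilate. No refinable function is involved.

\begin{prop}\label{constr}
Let $q$ and $\beta$ be as in Lemma \ref{param}. There are finitely many functions $\phi^l,\tilde\phi^l\in\G_\beta$ such that, for any homogeneous polynomials $p_1,p_2$ of degree $n$, the generators $\psi^l=p_1(D)\phi^l$ and $\eta^l=p_2(D)\tilde\phi^l$ give a wavelet expansion of $p_1\bar p_2/q$.
\end{prop}

\begin{proof}
Let $q(D)X=\mathrm{Id}-E$ and $Uf=2^{d/2}f(2\,\cdot)$. Put $X_j=4^{-nj}U^jXU^{-j}$ and $E_j=U^jEU^{-j}$, so that $q(D)X_j=\mathrm{Id}-E_j$. We have $X_1\in\mathcal A_\beta$, and splitting $\frac12\Z^d$ into cosets of $\Z^d$ shows that $E_1\in\J_\beta$. For $i,j\in\{0,1\}$, the identity $\la q(D)X_jf,X_ig\ra=\la X_jf,q(D)X_ig\ra$ on $\G_\beta$ gives
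\[
X_i^*-X_j=X_i^*E_j-E_i^*X_j\in\J_\beta .
\]
Hence $X_0-X_1\in\J_\beta$, say $X_0-X_1=\sum_{l,k}T_k\phi^l\otimes T_k\tilde\phi^l$.

The generators $\psi^l,\eta^l$ are Schwartz functions with integral zero, so they generate Bessel systems. Since $\psi^l_{j,k}=2^{-nj}p_1(D)\phi^l_{j,k}$, and similarly for $\eta^l$, the sum over the levels telescopes:
\[
\sum_{j=-J}^{J-1}\sum_{l,k}\la f,\eta^l_{j,k}\ra\la\psi^l_{j,k},g\ra=\la(X_{-J}-X_J)\bar p_2(D)f,\bar p_1(D)g\ra,\qquad f,g\in C_c^\infty(\R^d).
\]
Take $g=q(D)g_0$ with $g_0\in C_c^\infty(\R^d)$; such functions are dense in $L^2$. We have $\|X_J\|\to0$, and the kernel of $E_{-J}$ is bounded by $C2^{-Jd}$. So the right-hand side tends to $\la\bar p_2(D)f,\bar p_1(D)g_0\ra=\la(p_1\bar p_2/q)(D)f,g\ra$. The Bessel property extends the identity to all $f,g\in L^2$.
\end{proof}

We can now describe the possible rates of decay.

\begin{thm}\label{decay}
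Let $d\ge2$, and let $m$ be nonconstant, positively homogeneous of degree zero, and real analytic on $\R^d\setminus\{0\}$.
\begin{itemize}
\item[{\rm(i)}] There is a wavelet expansion of $m$ with decay $(a,1)$ for some $a>0$ if and only if $m$ is rational.
\item[{\rm(ii)}] If $d=2$ and $m$ is rational, there is one with decay $(a,2)$ for some $a>0$.
\item[{\rm(iii)}] If \eqref{wexp} has decay $(a,\frac d{d-1})$, then $a^{d-1}\le C_mN$, where $C_m$ depends only on $m$.
\end{itemize}
The generators in {\rm(i)} and {\rm(ii)} can be chosen in the Schwartz class.
\end{thm}

\begin{proof}
If $m$ is rational, write $m=p/q$ with coprime homogeneous polynomials of the same positive degree. Then $q$ has no real zero $\xi_0\ne0$. Otherwise the identity $p=mq$, which extends to a complex neighborhood of $\xi_0$, would make $p$ and $q$ vanish on a common piece of a hypersurface. Now $m=p\bar q/(q\bar q)$, and the numerator is a sum of products of two homogeneous polynomials of degree $\deg q$. So Proposition \ref{constr} proves (ii) and the existence part of (i).

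Conversely, assume that \eqref{wexp} has decay $(a,1)$. Then $\kappa$ extends holomorphically to $|\operatorname{Im}\zeta|,|\operatorname{Im}\zeta'|<a/(2\pi)$, and $\kappa(0,0)=0$ because the first series in \eqref{tq} converges. Hence each $F_{k,l}$ is holomorphic in the tube $|\operatorname{Im}\zeta|<a/(2\pi)$. The minors of $K$ are real analytic on the connected set $\R^d\setminus\Z^d$. By Lemma \ref{rank},
\begin{equation}\label{minors}
\text{all minors of $K$ of order greater than $N/(2^d-1)$ vanish identically.}
\end{equation}
Let $\Delta$ be a minor of maximal order that does not vanish identically, with $\Delta=1$ if $K=0$. Let $Y$ be the finite set of its row and column indices. For $k\notin Y$, adding row and column $k$ gives a vanishing minor. Therefore
\begin{equation}\label{border}
m(\xi+k)\Delta(\xi)=G_k(\xi),
\end{equation}
where $\Delta$ and $G_k$ are polynomials in the entries of $F$ and in the functions $m(\xi+l)$, $l\in Y$, of degree at most one in each of the latter. In particular, $\Delta$ and $G_k$ are analytic near $\xi=-k$. Let $\Delta_0$ be the lowest nonzero homogeneous term in the Taylor series of $\Delta$ at $-k$. Put $\xi=-k+t\omega$ in \eqref{border} and let $t\downarrow0$. We find that $m(\omega)\Delta_0(\omega)$ is the Taylor term of $G_k$ of the same degree. So $m$ is rational, which completes the proof of (i).

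For (iii), we know from (i) that $m=p/q$ as above. The function $\tilde\Delta(\zeta)=\Delta(\zeta)\prod_{l\in Y}q(\zeta+l)$ is entire. By \eqref{border}, it vanishes wherever $q(\zeta+k)=0$ and $p(\zeta+k)\ne0$ for some $k\notin Y$.

Every nonconstant factor of $q(\cdot+k)$ has $-k$ as its only real zero. The polynomials $q(\cdot+k)$ are therefore pairwise coprime, and each is coprime to $p(\cdot+k)$. Since $q(1,0,\dots,0)\ne0$, the corresponding resultants with respect to $\zeta_1$ are nonzero polynomials. Choose $c\in\R^{d-1}$ outside their countably many zero sets, and such that $\varphi(t):=\tilde\Delta(t,c)$ is not identically zero. For each $k\notin Y$, pick a root $t_k$ of $q((t,c)+k)$. The $t_k$ are distinct zeros of $\varphi$, and $|t_k|\le C(|k|+|c|)$ with $C$ depending only on $q$. So $\varphi$ has at least $c_m\rho^d$ zeros in $|t|\le\rho$ for large $\rho$, where $c_m>0$.

On the other hand, the decay assumption bounds the Fourier transforms of the generators by $C\exp(C_da^{1-d}|\operatorname{Im}\zeta|^d)$. In the series for $F_{k,k}(t,c)$, all but $O(\log(2+|t|))$ terms are dominated by a geometric series, as $\kappa(0,0)=0$. Since $\Delta$ has order at most $N$,
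\[
\log|\varphi(t)|\le2C_dNa^{1-d}|t|^d+O(\log(2+|t|)).
\]
Jensen's formula on the disc of radius $e\rho$ now gives $c_m\le2e^dC_dNa^{1-d}$.
\end{proof}

Our final example determines the optimal localization of divergence-free wavelet frames.

\begin{ex}
Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\R^d$, and put $v_{rs}(\xi)=\xi_r\mathbf e_s-\xi_s\mathbf e_r$. The symbol of the projection $\mathbb P$ in Example \ref{exdiv} equals $|\xi|^{-2}\sum_{r<s}v_{rs}v_{rs}^T$. Apply Proposition \ref{constr} with $q=|\xi|^2$ to each entry. The vector fields
\[
v_{rs}(D)\phi^l,\qquad v_{rs}(D)\tilde\phi^l
\]
are smooth and divergence-free, and the mixed frame operator of their wavelet systems is $\mathbb P$. They thus generate dual frames for $L^2_{\rm div}$, and one analysis and synthesis step yields the exact Helmholtz decomposition of an arbitrary field. The generators decay exponentially in every dimension, and like a Gaussian if $d=2$. By Theorem \ref{decay}(iii), applied to \eqref{leray}, no such pair in the plane has decay $(a,2)$ for all $a$.

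For $d\ge3$ more is true. Suppose that an expansion of $\mathbb P$ with $N$ pairs of generators has decay $(a,1)$, and form $K$ for the entry \eqref{leray}. Let $n$ be the integer part of $N/(4(2^d-1))$, and put $b=5^{n/2}$. By Jacobi's two-square theorem there are $4(n+1)>N/(2^d-1)$ points $k=(k_1,k_2,0,\dots,0)\in\Z^d$ with $|k|=b$. If $2\pi b<a$, then \eqref{minors} persists by analytic continuation at $\zeta=(0,\dots,0,it)$ for $0<t<b$. At such a point, the principal submatrix of $K$ indexed by these $k$ is
\[
\frac{b^2}{b^2-t^2}\,\mathrm{Id}-(F_{k,l}(\zeta))_{k,l}.
\]
The second term stays bounded as $t\uparrow b$, so the submatrix is eventually invertible. This contradicts \eqref{minors}, and hence
\[
a\le2\pi\cdot5^{N/(8(2^d-1))}.
\]
So in dimension $d\ge3$ no pair of dual divergence-free dyadic wavelet frames decays faster than exponentially. This applies in particular to tight frames, and to orthonormal bases such as those in \cite{BF}. We do not know whether Gaussian decay in the plane can also be attained by a tight frame.
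\end{ex}

\end{document}
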